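\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ind}{ind}

\title[Global lifting of idempotents]{Global lifting of analytic families of idempotents in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi(\lambda):A\to B$ be an analytic family of surjective homomorphisms of Banach algebras, and let $q(\lambda)$ be an analytic family of idempotents of $B$. Aupetit, Makai, Mbekhta and Zem\'anek proved that $q$ has an analytic idempotent lifting locally when the spectra of the elements of the kernel do not disconnect the plane, and globally when these spectra reduce to $\{0\}$. We solve the global problem for arbitrary kernels. On a simply connected plane domain, $q$ lifts as soon as one of its values lifts. On a Stein manifold, $q$ lifts analytically if and only if it lifts continuously. For Calkin algebras over plane domains the only obstruction is an index, and in Hilbert space this obstruction occurs on every domain which is not simply connected. We also lift infinite orthogonal systems and real analytic self-adjoint families.
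\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Riesz projectors provide the standard way of lifting an idempotent through a surjective homomorphism $\pi:A\to B$ of Banach algebras. Suppose that $\pi(a)=q=q^2$ and that a contour $\Gamma$ in the resolvent set of $a$ surrounds $1$ but not $0$. Then
\begin{equation}\label{riesz}
p=\frac{1}{2\pi i}\int_\Gamma (z-a)^{-1}\,dz
\end{equation}
is an idempotent, by the resolvent equation, and $\pi(p)=q$. In particular, idempotents lift from the Calkin algebra; see \cite{calkin, harpe}.

Now let the homomorphism and the idempotent depend analytically on a parameter $\lambda$ in a domain $G\subset\C$. The lifting problem asks for an analytic function $p:G\to A$ such that
\begin{equation}\label{problem}
p(\lambda)^2=p(\lambda),\qquad \pi(\lambda)p(\lambda)=q(\lambda),\qquad \lambda\in G.
\end{equation}
Aupetit, Makai, Mbekhta and Zem\'anek studied it in \cite{AMMZ1, AMMZ2}. They proved the following results.
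\begin{itemize}
\item[(a)] If no element of $\ker\pi(\lambda_0)$ has a spectrum which disconnects $\C$, then \eqref{problem} can be solved near $\lambda_0$.
\item[(b)] If these spectra are totally disconnected, then real analytic self-adjoint families have self-adjoint liftings near $\lambda_0$.
\item[(c)] If all the elements of all the kernels have spectrum $\{0\}$, then global liftings exist in both settings, even for countably many pairwise orthogonal families.
\end{itemize}
These results leave open whether (a) and (b) have global versions, and whether infinite orthogonal systems lift under their hypotheses. The Calkin algebra, which is the motivating example, is not covered by (c). Formula \eqref{riesz} cannot be applied directly on all of $G$. Indeed, for an arbitrary analytic lifting $a(\lambda)$ of $q(\lambda)$, the eigenvalues of $a(\lambda)$ may travel between $0$ and $1$, and then they cross every admissible contour.

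The purpose of this paper is to answer these questions. We show that the size of the spectra matters only for lifting a single value of $q$, and that every further obstruction is topological. Precisely, we prove the following.
\begin{itemize}
\item[(I)] If $G$ is simply connected, then \eqref{problem} has a solution if and only if $q(\lambda_0)$ lifts to an idempotent for one point $\lambda_0$. Hence (a) holds globally on such domains, and it holds for infinite orthogonal systems as well.
\item[(II)] On any domain, and more generally on any Stein manifold, \eqref{problem} has an analytic solution if and only if it has a continuous one.
\item[(III)] For the Calkin algebra of a Banach space, \eqref{problem} has a solution if and only if an integer attached to each closed path in $G$ vanishes. For the Calkin algebra of $\ell^2$, all analytic families on $G$ lift if and only if $G$ is simply connected. Thus the unrestricted global version of (a) is false.
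\item[(IV)] Statement (b) holds on the whole parameter interval, for infinite orthogonal systems too, under the spectral hypothesis of (a).
\end{itemize}
The method is to regard $q$ as a single idempotent of the Fr\'echet algebra of $B$-valued analytic functions, and to lift a path of idempotents which ends at $q$.

Several known ideas enter the proofs. We use Leiterer's theorem on surjective operator functions \cite{leiterer}. For (II), and for the sufficiency of the condition in (III), we also use Raeburn's form of the Oka principle \cite{raeburn}. Mittag-Leffler arguments for homotopy questions in Fr\'echet algebras are due to Davie \cite{davie} and N.~C. Phillips \cite{phillips}, and our path lifting theorem follows their approach. For the homogeneous structure of the set of idempotents and its use for analytic operator functions, see Gramsch \cite{gramsch}. The local form of an analytic family of idempotents was described by Labrousse \cite{labrousse}. The integer in (III) is an essential codimension in the sense of \cite{BDF}, and our counterexample is an analytic continuation of a familiar loop with nonzero spectral flow; compare \cite{jphillips}.

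The paper is organized as follows. Section 2 collects the preliminary material. In Section 3 we prove the path lifting theorem and (I), and we give some applications. Section 4 treats arbitrary domains, the Calkin algebra and the self-adjoint case.

\section{Preliminary results}

All algebras are complex and unital, the zero algebra being allowed, and all homomorphisms are unital. We write $\cE(A)$ for the set of idempotents of $A$ and $A^{-1}$ for the group of invertible elements. A \emph{lifting} of an idempotent always means an idempotent lifting.

A \emph{Fr\'echet algebra} is a complete Hausdorff algebra whose topology is defined by an increasing sequence of submultiplicative seminorms. Involutions are conjugate linear and continuous, so in a Fr\'echet $*$-algebra these seminorms can be chosen $*$-invariant.

Complex manifolds are finite dimensional, connected and second countable. For such a manifold $X$ and a Banach algebra $A$, the analytic functions $X\to A$ form a Fr\'echet algebra $\cO(X,A)$ under uniform convergence on compact sets. We recall that every plane domain is a Stein manifold.

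\begin{Dn}[Analytic family of quotient maps]
Let $A$, $B$ be Banach algebras. An \emph{analytic family of quotient maps} on $X$ is an analytic function $\pi:X\to\cL(A,B)$ whose values are surjective homomorphisms. It induces the continuous homomorphism
\[
\Pi:\cO(X,A)\to\cO(X,B),\qquad (\Pi f)(x)=\pi(x)f(x).
\]
A \emph{lifting} of a map $q:X\to\cE(B)$ is a map $p:X\to\cE(A)$ such that $\pi(x)p(x)=q(x)$ for all $x\in X$.
\end{Dn}

We shall use three known theorems. In the first one the kernels are not assumed to be complemented.

\begin{Tm}[Leiterer \cite{leiterer}]\label{leit}
Let $X$ be a Stein manifold and let $E$, $F$ be Banach spaces. Let $T:X\to\cL(E,F)$ be analytic, with $T(x)$ surjective for every $x$. Then for every analytic $g:X\to F$ there is an analytic $f:X\to E$ such that $T(x)f(x)=g(x)$ for all $x$.
\end{Tm}

In particular, $\Pi$ is surjective when $X$ is Stein. The next result is the Oka principle for Banach homogeneous spaces, applied to the connected components of $\cE(A)$. It is needed only in Section 4.1.

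\begin{Tm}[Raeburn \cite{raeburn}]\label{raeb}
Let $X$ be a Stein manifold and let $A$ be a Banach algebra. Every continuous map $X\to\cE(A)$ is homotopic to an analytic one. Two analytic maps $X\to\cE(A)$ which are homotopic are homotopic through analytic maps.
\end{Tm}

\begin{Tm}[Abstract Mittag-Leffler theorem, see \cite{esterle}]\label{ML}
Let $L_1,L_2,\dots$ be nonempty completely metrizable spaces, and let $L_{n+1}\to L_n$ be continuous maps with dense range. Then $\varprojlim L_n$ is not empty.
\end{Tm}

We also need two standard facts about paths, whose proofs we include. All paths are continuous and are defined on $[0,1]$.

\begin{La}\label{paths}
Let $D$ be a Banach algebra.
\begin{itemize}
\item[(i)] For every path $q$ in $\cE(D)$ there is a path $w$ in $D^{-1}$ such that $w(0)=1$ and $q(t)=w(t)q(0)w(t)^{-1}$.
\item[(ii)] Every path $w$ in $D^{-1}$ with $w(0)=1$ has the form
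\[
w(t)=e^{d_1(t)}\cdots e^{d_m(t)},
\]
where the $d_k$ are paths in $D$ with $d_k(0)=0$.
\end{itemize}
Suppose that $D$ is a $*$-algebra. If $q$ is self-adjoint in {\rm (i)}, then $w$ can be chosen unitary. If $w$ is unitary in {\rm (ii)}, then the $d_k$ can be chosen skew-adjoint.
\end{La}

\begin{proof}
(i) Take a partition $0=t_0<\dots<t_m=1$. For $t\in[t_k,t_{k+1}]$ set
\[
\begin{split}
x_k(t)&=q(t)q(t_k)+(1-q(t))(1-q(t_k))\\
&=1+(q(t)-q(t_k))(2q(t_k)-1).
\end{split}
\]
Then $x_k(t)q(t_k)=q(t)x_k(t)$ and $x_k(t_k)=1$. If the partition is fine, $x_k(t)$ is uniformly close to $1$. We define $w(0)=1$ and $w(t)=x_k(t)w(t_k)$ on $[t_k,t_{k+1}]$.

In the self-adjoint case $x_k^*x_k$ commutes with $q(t_k)$. We then replace $x_k$ by the unitary element $x_k(x_k^*x_k)^{-1/2}$, the power being defined by the binomial series.

(ii) For large $m$ the elements
\[
y_k(t)=w((k-1)t/m)^{-1}\,w(kt/m),\qquad k=1,\dots,m,
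\]
and their inverses are uniformly close to $1$. Moreover $y_k(0)=1$ and $y_1\cdots y_m=w$. We take $d_k=\log y_k$, defined by the power series. If $y_k$ is unitary, then $d_k^*=\log y_k^{-1}=-d_k$.
\end{proof}

\section{The case of simply connected domains}

In a Fr\'echet algebra the invertible elements need not form an open set, so the proof of Lemma \ref{paths} is not available there. The next theorem is the substitute that we need. We first prove it for each Banach algebra of a defining projective system, and then we make the resulting liftings compatible.

\begin{Tm}[Path lifting]\label{frechet}
Let $\theta:\cA\to\cB$ be a continuous surjective homomorphism of Fr\'echet algebras. Let $q$ be a path in $\cE(\cB)$, and let $e\in\cE(\cA)$ satisfy $\theta(e)=q(0)$. Then there is a path $u$ in $\cA^{-1}$, with continuous inverse, such that $u(0)=1$ and
\[
\theta\big(u(t)\,e\,u(t)^{-1}\big)=q(t),\qquad 0\le t\le 1.
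\]
If $\theta$ is a $*$-homomorphism of $*$-algebras and $e$ and all the $q(t)$ are self-adjoint, then $u$ can be chosen unitary.
\end{Tm}

\begin{proof}
Let $\|\cdot\|_n$ be defining seminorms of $\cA$, and let $A_n$ be the associated Banach algebras. Then $\cA=\varprojlim A_n$, and $\cA$ has dense image in each $A_n$. We denote the image of $e$ in $A_n$ again by $e$.

Let $J=\ker\theta$, and let $J_n$ be the closure of the image of $J$ in $A_n$. This is a closed two-sided ideal. Let $\theta_n:A_n\to B_n=A_n/J_n$ be the quotient map. By the open mapping theorem $\cB$ is isomorphic to $\cA/J$. Hence there are continuous homomorphisms $\beta_n:\cB\to B_n$ such that $\beta_n\theta(a)$ is the class of $a$ in $B_n$, and
\[
\|\beta_n\theta(a)\|=\inf_{j\in J}\|a-j\|_n .
\]
Since $J$ is closed and the seminorms increase, the $\beta_n$ separate the points of $\cB$.

Let $L_n$ be the set of paths $u$ in $A_n^{-1}$ such that
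\[
u(0)=1,\qquad \theta_n\big(u(t)\,e\,u(t)^{-1}\big)=\beta_nq(t)\quad(0\le t\le1).
\]
In the self-adjoint case we also require $u$ to be unitary. The set $L_n$ is relatively closed in the open set of invertible elements of the Banach algebra $C([0,1],A_n)$, so it is completely metrizable. The homomorphism $A_{n+1}\to A_n$ maps $J_{n+1}$ into $J_n$, and it induces a continuous map $L_{n+1}\to L_n$. We verify the hypotheses of Theorem \ref{ML} in two steps.

\smallskip
STEP I. The set $L_n$ is not empty.

By Lemma \ref{paths} there are paths $b_1,\dots,b_m$ in $B_n$, starting at $0$, such that
\[
\beta_nq(t)=w(t)\,\theta_n(e)\,w(t)^{-1},\qquad w=\exp(b_1)\cdots \exp(b_m).
\]
By the Bartle--Graves theorem, $\theta_n$ has a continuous right inverse $\varsigma$, not necessarily linear, with $\varsigma(0)=0$. Put $a_k=\varsigma\circ b_k$. Then $\exp(a_1)\cdots\exp(a_m)$ belongs to $L_n$. In the self-adjoint case the $b_k$ are skew-adjoint, and we use $(a_k-a_k^*)/2$ in place of $a_k$.

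\smallskip
STEP II. The image of $L_{n+1}$ is dense in $L_n$.

Consider the closed subalgebra
\[
D_n=\{a\in A_n:\ ae-ea\in J_n\}.
\]
If $a\in D_n$, then $ea(1-e)$ and $(1-e)ae$ belong to $J_n$. Therefore
\[
D_n=eA_ne+(1-e)A_n(1-e)+J_n .
\]
Each summand at level $n+1$ has dense image in the corresponding summand at level $n$. So $D_{n+1}$ has dense image in $D_n$.

Let $u\in L_n$. By Step I we can choose $v\in L_{n+1}$; let $v'\in L_n$ be its image. Put $w=(v')^{-1}u$. The elements $\theta_n(u(t))$ and $\theta_n(v'(t))$ conjugate $\theta_n(e)$ into the same idempotent. Hence $w(t)$ and $w(t)^{-1}$ belong to $D_n$. By Lemma \ref{paths}(ii),
\[
u=v'\exp(d_1)\cdots\exp(d_m),
\]
where the $d_k$ are paths in $D_n$ starting at $0$.

By piecewise linear interpolation, each $d_k$ is uniformly approximated by the images of paths $c_k$ in $D_{n+1}$ starting at $0$. In the self-adjoint case $D_{n+1}$ is $*$-invariant and $d_k^*=-d_k$, so we may take $c_k^*=-c_k$. Since $\theta_{n+1}(c_k(t))$ commutes with $\theta_{n+1}(e)$, the path
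\[
v\exp(c_1)\cdots\exp(c_m)
\]
belongs to $L_{n+1}$. Its image is as close to $u$ as we wish.

\smallskip
Theorem \ref{ML} now gives a compatible sequence $u_n\in L_n$. The sequences $(u_n)$ and $(u_n^{-1})$ define two mutually inverse paths $u$ and $u^{-1}$ in $\cA$. The elements $\theta(u(t)eu(t)^{-1})$ and $q(t)$ have the same image under every $\beta_n$, so they are equal.
\end{proof}

We can now prove the global lifting theorem. It involves no hypothesis on the kernels.

\begin{Tm}\label{main}
Let $G\subset\C$ be a simply connected domain, let $\pi$ be an analytic family of quotient maps on $G$, and let $q:G\to\cE(B)$ be analytic. Suppose that $\pi(\lambda_0)e=q(\lambda_0)$ for some $\lambda_0\in G$ and $e\in\cE(A)$. Then there is an analytic function $u:G\to A^{-1}$ such that $u(\lambda_0)=1$ and
\[
p(\lambda)=u(\lambda)\,e\,u(\lambda)^{-1}
\]
is a lifting of $q$ on all of $G$.
\end{Tm}

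\begin{proof}
By the Riemann mapping theorem we may assume that $\lambda_0=0$ and that $G$ is the unit disc or $\C$. Put $\cA=\cO(G,A)$ and
\[
\cB=\{(g,a)\in\cO(G,B)\times A:\ g(0)=\pi(0)a\}.
\]
Both are Fr\'echet algebras, and $\theta(f)=(\Pi f,f(0))$ defines a continuous homomorphism $\cA\to\cB$.

This homomorphism is surjective. Indeed, if $(g,a)\in\cB$, then the function $(g(\lambda)-\pi(\lambda)a)/\lambda$ is analytic on $G$. By Theorem \ref{leit} it equals $\Pi h$ for some $h\in\cA$. The function $f(\lambda)=a+\lambda h(\lambda)$ then satisfies $\theta(f)=(g,a)$.

Define
\begin{equation}\label{homotopy}
q_t(\lambda)=
\begin{cases}
\pi((1-2t)\lambda)\,e, & 0\le t\le 1/2,\\
q((2t-1)\lambda), & 1/2\le t\le 1.
\end{cases}
\end{equation}
At $t=1/2$ both expressions give the constant $q(0)$. Each $q_t$ is an idempotent of $\cO(G,B)$ with $q_t(0)=\pi(0)e$. The map $t\mapsto q_t$ is continuous, because $\pi$ and $q$ are uniformly continuous on compact discs centered at $0$. So $t\mapsto(q_t,e)$ is a path in $\cE(\cB)$. It starts at $\theta(e)$, where $e$ is viewed as a constant function, and it ends at $(q,e)$.

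Theorem \ref{frechet} gives $v\in\cA^{-1}$ such that $\theta(vev^{-1})=(q,e)$. The first component says that $vev^{-1}$ lifts $q$. The second says that $v(0)$ commutes with $e$. The function $u(\lambda)=v(\lambda)v(0)^{-1}$ has the required properties.
\end{proof}

\begin{Cy}
Let $G$ be any plane domain, let $\pi$ be an analytic family of quotient maps on $G$, and let $q:G\to\cE(B)$ be analytic. The set of the points $\lambda$ at which $q(\lambda)$ has a lifting through $\pi(\lambda)$ is either empty or equal to $G$.
\end{Cy}

\begin{proof}
By Theorem \ref{main}, this set contains every open disc in $G$ which it meets. Hence it is open and closed in $G$.
\end{proof}

\subsection{Some applications}

We begin with orthogonal systems. Two idempotents $p$, $p'$ are \emph{orthogonal} if $pp'=p'p=0$. Since Theorem \ref{main} does not shrink the domain, it can be applied infinitely many times.

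\begin{Tm}\label{systems}
Let $G$ and $\pi$ be as in Theorem \ref{main}. Let $q_1,q_2,\dots$ be a finite or infinite sequence of analytic maps $G\to\cE(B)$, pairwise orthogonal at every point. Suppose that the idempotents $q_n(\lambda_0)$ have pairwise orthogonal liftings $e_n$. Then the $q_n$ have pairwise orthogonal analytic liftings $p_n$ on $G$, with $p_n(\lambda_0)=e_n$.
\end{Tm}

\begin{proof}
We construct analytic functions $u_n:G\to A^{-1}$ such that $u_n(\lambda_0)=1$ and, for $j\le n$, the function $u_ne_ju_n^{-1}$ lifts $q_j$ and does not depend on $n$. We then take $p_j=u_je_ju_j^{-1}$. Any finite number of the $p_j$ are simultaneously conjugate to the corresponding $e_j$, so they are pairwise orthogonal.

Start with $u_0=1$, and suppose that $u_n$ has been constructed. Put
\[
e=1-\sum_{j\le n}e_j,\qquad r(\lambda)=1-\sum_{j\le n}q_j(\lambda),\qquad f=r(\lambda_0).
\]
Theorem \ref{main}, applied to the identity map of $B$, gives an analytic $v:G\to B^{-1}$ with $v(\lambda_0)=1$ and $r=vfv^{-1}$. The formula
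\[
\pi'(\lambda)a=v(\lambda)^{-1}\,\big[\pi(\lambda)\big(u_n(\lambda)\,a\,u_n(\lambda)^{-1}\big)\big]\,v(\lambda)
\]
defines surjective homomorphisms $A\to B$ which send $e$ to $f$. Their restrictions therefore form an analytic family of quotient maps from $eAe$ onto $fBf$.

The idempotents $q'=v^{-1}q_{n+1}v$ belong to $fBf$, and $e_{n+1}\in eAe$ lifts $q'(\lambda_0)$ through $\pi'(\lambda_0)$. By Theorem \ref{main} there is an analytic function $w$, invertible in $eAe$, such that $w(\lambda_0)=e$ and $we_{n+1}w^{-1}$ lifts $q'$ through $\pi'$. We set
\[
u_{n+1}=u_n(w+1-e).
\]
The factor $w+1-e$ commutes with $e_1,\dots,e_n$, and $u_{n+1}e_{n+1}u_{n+1}^{-1}$ lifts $vq'v^{-1}=q_{n+1}$. This completes the induction.
\end{proof}

We next consider the spectral hypotheses in statements (a) and (b) of the introduction. They turn out to be equivalent.

\begin{La}\label{spectra}
Let $J$ be a closed ideal of a Banach algebra $A$. The following are equivalent:
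\begin{itemize}
\item[(i)] $\C\setminus\sigma(k)$ is connected for every $k\in J$;
\item[(ii)] $\sigma(k)$ is totally disconnected for every $k\in J$.
\end{itemize}
\end{La}

\begin{proof}
A totally disconnected compact set does not disconnect the plane, so (ii) implies (i).

Assume (i), and suppose that a connected subset $C$ of $\sigma(k)$ contains two distinct points $z_1$, $z_2$. Put $c=2\pi i/(z_1-z_2)$. Since $\exp(ck)-1\in J$, the compact set $\exp(c\,\sigma(k))$ has connected complement. It does not contain $0$, so there is a continuous branch $\ell$ of the logarithm on it. The function $\ell(\exp(cz))-cz$ is continuous on $C$ and has values in $2\pi i\,\mathbb Z$. It is therefore constant. But its values at $z_1$ and $z_2$ differ by $2\pi i$, a contradiction.
\end{proof}

\begin{La}\label{point}
Let $\theta:A\to B$ be a continuous surjective homomorphism of Banach algebras whose kernel satisfies the conditions of Lemma \ref{spectra}. Then every sequence of pairwise orthogonal idempotents of $B$ has pairwise orthogonal liftings. If $\theta$ is a $*$-homomorphism and the idempotents are self-adjoint, the liftings can be chosen self-adjoint.
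\end{La}

\begin{proof}
Let $\theta(a)=q\in\cE(B)$. Then $a^2-a\in\ker\theta$, so the polynomial $z^2-z$ is constant on every connected subset of $\sigma(a)$. Hence the compact set $\Sigma=\sigma(a)\cup\{0,1\}$ is totally disconnected. Choose an open and closed subset $S$ of $\Sigma$ with $1\in S$ and $0\notin S$. Let $\chi$ be a locally constant function near $\Sigma$ which equals $1$ on $S$ and $0$ on $\Sigma\setminus S$. The Riesz projector $\chi(a)$ satisfies $\theta(\chi(a))=\chi(q)=q$.

In the self-adjoint case we take $a=a^*$. Then $\Sigma$ is symmetric about the real axis, and we replace $S$ by its intersection with its mirror image. With this choice $\chi(a)^*=\chi(a)$.

Suppose now that orthogonal liftings $e_1,\dots,e_n$ of the first $n$ idempotents have been chosen, and put $e=1-\sum_{j\le n}e_j$. The map $\theta$ sends $eAe$ onto $\theta(e)B\theta(e)$, which contains the next idempotent. The spectrum in $eAe$ of an element of $eAe$ is contained in its spectrum in $A$. So the first part of the proof applies to this restriction, and it provides $e_{n+1}\in eAe$.
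\end{proof}

Combining Lemma \ref{point} with Theorem \ref{systems}, we obtain the global form of (a).

\begin{Tm}\label{globala}
Let $\pi$ be an analytic family of quotient maps on a simply connected domain $G\subset\C$. Suppose that, for one point $\lambda_0\in G$, no element of $\ker\pi(\lambda_0)$ has a spectrum which disconnects $\C$. Then every finite or infinite sequence of pairwise orthogonal analytic families of idempotents of $B$ has pairwise orthogonal analytic liftings on $G$.
\end{Tm}

\begin{Rk}
The hypothesis holds whenever the elements of $\ker\pi(\lambda_0)$ have countable spectra. It therefore holds for the ideals of compact, strictly singular and inessential operators on any Banach space. Nothing is required of the other kernels.
\end{Rk}

\section{The case of arbitrary domains and the self-adjoint case}

In this section we determine the obstruction which appears when the domain is not simply connected. We then adapt the results of Section 3 to real analytic self-adjoint families.

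\subsection{The case of arbitrary domains}

The following Oka principle reduces the lifting problem to topology.

\begin{Tm}\label{oka}
Let $\pi$ be an analytic family of quotient maps on a Stein manifold $X$, and let $q:X\to\cE(B)$ be analytic. The following are equivalent:
\begin{itemize}
\item[(i)] $q$ has an analytic lifting;
\item[(ii)] $q$ has a continuous lifting;
\item[(iii)] there is a continuous $p:X\to\cE(A)$ such that $q$ is homotopic, as a map into $\cE(B)$, to $x\mapsto\pi(x)p(x)$.
\end{itemize}
In particular, if $X$ is contractible, then $q$ has an analytic lifting as soon as one of its values has a lifting.
\end{Tm}

\begin{proof}
Only the implication from (iii) to (i) requires proof. By Theorem \ref{raeb}, $p$ is homotopic to an analytic map $e:X\to\cE(A)$. The analytic maps $\Pi e$ and $q$ are then homotopic. By Theorem \ref{raeb} again, they are joined by a path in $\cE(\cO(X,B))$. The homomorphism $\Pi$ is surjective by Theorem \ref{leit}. So Theorem \ref{frechet} lifts this path, and the endpoint of the lifted path is an analytic lifting of $q$.

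Suppose that $X$ is contractible and that $\pi(x_0)e_0=q(x_0)$ with $e_0\in\cE(A)$. Then $q$ and $x\mapsto\pi(x)e_0$ are both homotopic to the constant $q(x_0)$, so (iii) holds.
\end{proof}

For plane domains the condition can be tested on closed paths. We recall that the fundamental group of a plane domain is free.

\begin{Cy}\label{loops}
Let $\pi$ be an analytic family of quotient maps on a domain $G\subset\C$, and let $q:G\to\cE(B)$ be analytic. Let $\gamma_j$ be closed paths at $\lambda_0\in G$ whose classes form a basis of the fundamental group of $G$. Then $q$ has an analytic lifting if and only if there are a lifting $e$ of $q(\lambda_0)$ and closed paths $p_j$ in $\cE(A)$, all based at $e$, such that
\[
\pi(\gamma_j(t))\,p_j(t)=q(\gamma_j(t)),\qquad 0\le t\le1 .
\]
\end{Cy}

\begin{proof}
The condition is clearly necessary. Conversely, let $W$ be the wedge of circles, with the CW topology, which has one circle for each $j$. The paths $\gamma_j$ define a map $\iota:W\to G$, and the paths $p_j$ define a map $p_W:W\to\cE(A)$. Both $W$ and $G$ are aspherical and $\iota$ induces an isomorphism of fundamental groups. So $\iota$ has a homotopy inverse $\varrho$.

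Put $p=p_W\circ\varrho$. The map $\lambda\mapsto\pi(\lambda)p(\lambda)$ is homotopic to
\[
\lambda\mapsto\pi(\iota\varrho(\lambda))\,p_W(\varrho(\lambda))=q(\iota\varrho(\lambda)),
\]
which is homotopic to $q$. Thus condition (iii) of Theorem \ref{oka} holds.
\end{proof}

We now compute the obstruction for the Calkin algebra. Let $E$ be a Banach space, let $\mathcal K(E)$ be the ideal of compact operators, and let
\[
\kappa:\cL(E)\to\mathcal C(E)=\cL(E)/\mathcal K(E)
\]
be the quotient map.

If $p,p'\in\cE(\cL(E))$ and $p-p'$ is compact, then the restriction of $p'$ to $pE$ is a Fredholm operator from $pE$ to $p'E$. We denote its index by $[p,p']$. The multiplicative property of the index and its stability under compact perturbations give
\begin{equation}\label{additive}
[p,p'']=[p,p']+[p',p''].
\end{equation}
Moreover, $[p(t),p'(t)]$ is constant along paths of such pairs. Indeed, Lemma \ref{paths}(i) reduces this to the continuity of the index for operators between two fixed spaces.

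\begin{Dn}[The index along a closed path]
Let $q:G\to\cE(\mathcal C(E))$ be continuous and let $\gamma$ be a closed path in $G$. By Lemma \ref{point} and Theorem \ref{frechet}, there is a path $p$ of idempotent operators with $\kappa\circ p=q\circ\gamma$. We define
\[
\ind(q,\gamma)=[p(0),p(1)].
\]
\end{Dn}

This integer does not depend on $p$. For if $p'$ is a second such path, then $[p(0),p'(0)]=[p(1),p'(1)]$, and \eqref{additive} gives $[p(0),p(1)]=[p'(0),p'(1)]$.

\begin{Tm}\label{calkin}
Let $G\subset\C$ be a domain. An analytic map $q:G\to\cE(\mathcal C(E))$ has an analytic lifting through $\kappa$ if and only if $\ind(q,\gamma)=0$ for every closed path $\gamma$ in $G$.
\end{Tm}

\begin{proof}
If $p$ is a lifting of $q$, then the index can be computed with the closed path $p\circ\gamma$, so it vanishes.

For the converse, we first show that idempotents $p$, $p'$ with $p-p'$ compact and $[p,p']=0$ are joined by a path of idempotents on which $\kappa$ is constant. The operator
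\[
x=p'p+(1-p')(1-p)
\]
is a compact perturbation of $1$, so its index is zero. It is the direct sum of an operator $pE\to p'E$ and an operator $(1-p)E\to(1-p')E$. The first summand has index zero by hypothesis, and hence so does the second. Adding an operator of finite rank to each summand, we obtain an invertible operator $1+k$, with $k$ compact, such that $(1+k)p=p'(1+k)$.

The operator $1+zk$ is invertible for all $z$ outside a discrete subset of $\C$. Choose a path $z(t)$ from $0$ to $1$ which avoids this subset. Then
\[
t\mapsto(1+z(t)k)\,p\,(1+z(t)k)^{-1}
\]
is the required path.

Now fix $\lambda_0\in G$ and a lifting $e$ of $q(\lambda_0)$. Choose the paths $\gamma_j$ of Corollary \ref{loops} so that they are constant on $[1/2,1]$. By Theorem \ref{frechet}, $q\circ\gamma_j$ has on $[0,1/2]$ a continuous lifting $p_j$ with $p_j(0)=e$. The hypothesis gives $[e,p_j(1/2)]=0$. By the first part of the proof, $p_j$ extends to $[1/2,1]$ as a path of liftings of $q(\lambda_0)$ which ends at $e$. Corollary \ref{loops} completes the proof.
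\end{proof}

The obstruction does occur, so simple connectivity cannot be omitted from Theorem \ref{globala}, even when $\pi$ is constant.

\begin{Tm}\label{example}
Let $H$ be a separable infinite dimensional Hilbert space. There is an analytic map $q_*:\C\setminus\{0\}\to\cE(\mathcal C(H))$ with the following property. For every plane domain $G$ and every analytic $f:G\to\C\setminus\{0\}$, the family $q_*\circ f$ has an analytic lifting if and only if $f$ has an analytic logarithm.

Consequently, all analytic maps $G\to\cE(\mathcal C(H))$ have analytic liftings if and only if $G$ is simply connected.
\end{Tm}

\begin{proof}
Take $H=L^2(0,1)$, and let $K$ be the operator of multiplication by the variable $x$. Let $P_m$ be the orthogonal projection onto the closed span of the functions $e^{2\pi inx}$ with $n\ge m$. The operator $U=e^{2\pi iK}$ satisfies $U^mP_0U^{-m}=P_m$. The entire family of idempotents
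\[
P(w)=e^{wK}P_0\,e^{-wK},\qquad w\in\C,
\]
therefore satisfies
\begin{equation}\label{period}
P(w+2\pi im)=e^{wK}P_m\,e^{-wK},\qquad m\in\mathbb Z .
\end{equation}
Since $P_0-P_m$ has finite rank, the formula $q_*(e^w)=\kappa(P(w))$ defines an analytic family of idempotents on $\C\setminus\{0\}$.

Let $\gamma$ be a closed path in $G$, and let $w(t)$ be a continuous logarithm of $f(\gamma(t))$. Then $w(1)=w(0)+2\pi im$, where $m$ is the winding number of $f\circ\gamma$ about $0$. The path $P(w(t))$ lifts $q_*\circ f\circ\gamma$. By \eqref{period},
\[
\ind(q_*\circ f,\gamma)=[P_0,P_m]=m .
\]
All these winding numbers vanish if and only if $f$ has an analytic logarithm. So the first assertion follows from Theorem \ref{calkin}.

If $G$ is not simply connected, some closed path in $G$ has nonzero winding number about a point $a\notin G$. Then $\lambda\mapsto q_*(\lambda-a)$ has no analytic lifting. If $G$ is simply connected, Theorem \ref{globala} applies.
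\end{proof}

\subsection{The self-adjoint setting}

Let $A$ and $B$ be Banach $*$-algebras, not necessarily symmetric, and let $I\subset\mathbb R$ be an open interval. A function on $I$ with values in a Banach space is called real analytic if it is locally the sum of a norm convergent power series.

\begin{Tm}\label{selfadjoint}
Let $\pi:I\to\cL(A,B)$ be real analytic, and suppose that its values are surjective $*$-homomorphisms. Let $q_1,q_2,\dots$ be a finite or infinite sequence of pairwise orthogonal real analytic families of self-adjoint idempotents of $B$ on $I$. Suppose that, for one point $\lambda_0\in I$, the idempotents $q_n(\lambda_0)$ have pairwise orthogonal self-adjoint liftings $e_n$. Then the $q_n$ have pairwise orthogonal, self-adjoint, real analytic liftings $p_n$ on $I$, with $p_n(\lambda_0)=e_n$.

The hypothesis at $\lambda_0$ holds if no element of $\ker\pi(\lambda_0)$ has a spectrum which disconnects $\C$.
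\end{Tm}

\begin{proof}
The last assertion is Lemma \ref{point}. We prove the first one in two steps.

\smallskip
STEP I. Let $q$ be a single family and let $e$ be a self-adjoint lifting of $q(\lambda_0)$. We show that there is a real analytic unitary function $u$ on $I$ such that $u(\lambda_0)=1$ and $ueu^{-1}$ lifts $q$.

The functions $\pi$ and $q$ extend analytically to a simply connected domain
\[
G=\{x+iy:\ x\in I,\ |y|<h(x)\},
\]
where $h:I\to(0,1]$ is continuous. Surjectivity is an open condition, so we can choose $h$ such that every $\pi(\lambda)$, $\lambda\in G$, is surjective. By the identity theorem, $\pi(\lambda)$ is a homomorphism, $q(\lambda)$ is an idempotent, and
\[
\pi(\bar\lambda)(a^*)=(\pi(\lambda)a)^*,\qquad q(\bar\lambda)=q(\lambda)^* .
\]
The Riemann map of $G$ which vanishes at $\lambda_0$ and has positive derivative there commutes with complex conjugation, by uniqueness. We may thus assume that $G$ is the unit disc and $\lambda_0=0$.

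Give $\cO(G,A)$ and $\cO(G,B)$ the involution $f^\#(\lambda)=f(\bar\lambda)^*$. In the proof of Theorem \ref{main}, $\cA$ and $\cB$ become Fr\'echet $*$-algebras, $\theta$ becomes a $*$-homomorphism, and the idempotents \eqref{homotopy} are self-adjoint. By Theorem \ref{frechet} the function $v$ in that proof can be chosen with $v^\#=v^{-1}$. Then $u(\lambda)=v(\lambda)v(0)^{-1}$ is unitary for real $\lambda$.

\smallskip
STEP II. We repeat the induction in the proof of Theorem \ref{systems}, using Step I in place of Theorem \ref{main}. At each stage the idempotents $e$ and $f$ are self-adjoint, so $eAe$ and $fBf$ are Banach $*$-algebras. The functions $u_n$ and $v$ are unitary, so $\pi'$ consists of $*$-homomorphisms and $q'$ is self-adjoint. Step I gives a unitary $w$ in $eAe$, and then $u_{n+1}=u_n(w+1-e)$ is unitary in $A$.

The complex neighborhood used in Step I may depend on $n$, but every function constructed is real analytic on all of $I$. Hence the functions $p_n=u_ne_nu_n^*$ have the required properties.
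\end{proof}

\begin{Rk}
The interval cannot be replaced by a circle. The family $q_*$ of Theorem \ref{example} is self-adjoint on the unit circle, because $e^{wK}$ is unitary for imaginary $w$. Its index along this circle is $1$, so it has no continuous lifting there.
\end{Rk}

\end{document}
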